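\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}

\title{Decremental Approximate All-Pairs Shortest Paths:\\ A Short Proof of the $\tilde O(n^{5/2})$ Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit two theorems of Henzinger, Krinninger, and Nanongkai [FOCS 2013] on approximate distances in an unweighted undirected graph with $n$ nodes and $m$ edges that undergoes edge deletions.
\begin{enumerate}[label=(\arabic*)]
\item Their main theorem maintains all distances with multiplicative error $1+\epsilon$, additive error $2$, and constant query time, in expected total time $O(n^{5/2}\log^3 n/\epsilon)$. We give a short proof that relies on no outside result and improves the time to $O(n^{5/2}\log^2 n/\epsilon)$.
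\item Their deterministic $(1+\epsilon)$-approximation with total time $O(mn\log n/\epsilon)$ follows from the same lemmas and an observation of Probst Gutenberg and Wulff-Nilsen [SODA 2020].
\end{enumerate}
Two arguments make the proof short. The error of a monotone Even--Shiloach tree is bounded by an explicit potential that no single step of the algorithm can cross. Constant query time comes from listing the centers in random order, which makes it cheap to maintain the right distance scale for every pair.
\end{abstract}

\section{Introduction}

A decremental graph algorithm answers queries about a graph while its edges are deleted one at a time. For distance queries, a standard way to save time is to work on a sparse graph with nearly the same distances, called an emulator. The difficulty is that deleting an edge of the input may force edges to be inserted into the emulator. Henzinger, Krinninger, and Nanongkai~\cite{HKN16} overcame this with an algorithm that never lowers a distance estimate. Their algorithm is simple, but its analysis is long. This paper gives a short one.

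\subsection{The Problem}

In \emph{decremental all-pairs shortest paths} (APSP), the input is an unweighted undirected graph $G$ with $n$ nodes and initially $m$ edges. Two operations are allowed:
\begin{itemize}
\item \textsc{Delete}$(u,v)$ removes the edge $(u,v)$;
\item \textsc{Distance}$(x,y)$ asks for an estimate $\delta(x,y)$ of the current distance $d(x,y)$.
\end{itemize}
A data structure is \emph{$(\alpha,\beta)$-approximate} if $d(x,y)\le\delta(x,y)\le\alpha d(x,y)+\beta$. Its \emph{total update time} covers the initialization and all deletions, and its \emph{query time} is measured in the worst case. As in~\cite{HKN16}, a randomized algorithm faces an oblivious adversary, who fixes the deletions in advance.

\paragraph{Previous Results.}
Even and Shiloach~\cite{ES81} maintain the distances from one source up to depth $R$ in total time $O(mR)$. Roditty and Zwick~\cite{RZ12} combined such trees into a randomized $(1+\epsilon,0)$-approximation for all pairs with total time $\tilde O(mn/\epsilon)$. The main theorem of~\cite{HKN16} is that an additive error of $2$ brings the time down to $O(n^{5/2}\log^3n/\epsilon)$. The same paper also derandomizes the result of Roditty and Zwick, with query time $O(\log\log n)$.

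\subsection{Our Results}

We prove the main theorem of~\cite{HKN16} with one logarithmic factor to spare.

\begin{theorem}[Randomized algorithm]\label{thm:main}
For every $0<\epsilon\le1$ there is a $(1+\epsilon,2)$-approximate decremental APSP data structure with constant query time and expected total update time $O(n^{5/2}\log^2n/\epsilon)$. With high probability, all of its answers are correct. The same bounds hold for a $(2+\epsilon,0)$-approximation.
\end{theorem}

The proof occupies Sections~\ref{sec:background} and~\ref{sec:randomized}, and includes the Even--Shiloach tree itself. Table~\ref{tab:compare} compares it with the other proofs known to us.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
\textbf{Reference} & \textbf{Total update time} & \textbf{Relies on}\\
\hline
\cite{HKN16} & $O(n^{5/2}\log^3n/\epsilon)$ & \cite{BR11}, for constant query time\\
\cite{AC13} & $n^{5/2+o(1)}$ & \cite{BR11}\\
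\cite{DFNV24} & $n^{3/2+o(1)}m^{1/2}$ & \cite{HKN14}, for long distances\\
\cite{KRS26} & $\tilde O(n^{7/3}/\epsilon^2)$ & \cite{HKN14}, for long distances\\
\textbf{This paper} & $O(n^{5/2}\log^2n/\epsilon)$ & ---\\
\hline
\end{tabular}
\caption{Decremental $(1+\epsilon,2)$-approximations. Bounds containing $o(1)$ assume that $\epsilon$ is constant.}
\label{tab:compare}
\end{table}

The same lemmas also give the second theorem of~\cite{HKN16}.

\begin{theorem}[Deterministic algorithm]\label{thm:det}
For every $0<\epsilon\le1$ there is a deterministic $(1+\epsilon,0)$-approximate decremental APSP data structure with query time $O(\log\log n)$ and total update time $O(mn\log n/\epsilon)$.
\end{theorem}

Probst Gutenberg and Wulff-Nilsen~\cite{PW20} already found a short proof of Theorem~\ref{thm:det}. Section~\ref{sec:det} is essentially their argument, included for completeness. Our claim of a simpler proof concerns Theorem~\ref{thm:main}.

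\subsection{Techniques}

We keep the outline of~\cite{HKN16}, which runs the framework of Roditty and Zwick with monotone Even--Shiloach trees on an emulator. The monotone tree is theirs, and so is the emulator up to a small change. We replace the two parts that carry most of the weight.

\paragraph{A Potential for the Monotone Tree.}
A monotone tree does not compute distances in the emulator, because its levels may reflect an earlier state of the graph. The analysis in~\cite{HKN16} accounts for this history. It introduces persevering paths, locally persevering emulators, and stretched edges and nodes. It then prescribes an order for the updates and runs inductions over both time and distance.

We look only at the moment when a level is raised. Suppose that $f$ is a function on the nodes that never decreases over time, and that every node $v$ other than the root currently has an edge $(u,v)$ with $f(u)+w(u,v)\le f(v)$. Then no step can raise a level above $f$ (Lemma~\ref{lem:upper}). It does not matter when that edge appeared. The error analysis thus consists of writing down one function and checking three inequalities (Lemma~\ref{lem:sssp}).

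\paragraph{Centers in Random Order.}
To answer a query in constant time one must know the distance up to a constant factor. Both~\cite{HKN16} and~\cite{AC13} learn it by running a second decremental APSP algorithm, that of Bernstein and Roditty~\cite{BR11}. We store the right scale for every pair in a table. This is affordable because each node uses the first nearby center in a random order, and so changes its center only $O(\log n)$ times per scale in expectation. We also choose the scales so that short distances need no separate data structure.

\subsection{Related Work}

Abraham and Chechik~\cite{AC13} independently obtained a slightly slower $(1+\epsilon,2)$-approximation, assembled from ten components. Dory, Forster, Nazari, and de Vos~\cite{DFNV24} improved the time for sparse graphs. Koveshi, Roditty, and Sapir~\cite{KRS26} recently lowered the exponent to $7/3$. We do not match these two bounds. Both papers treat long distances with the near-additive algorithm of~\cite{HKN14}, which is itself built on the monotone tree.

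Our ingredients have precedents. Bounding an increasing iteration by any feasible solution is the standard argument for value iteration in energy games~\cite{BCDGR11}. The counters that implement the tree come from that work as well, and were already used in~\cite{HKN16}. We have not seen the argument applied to the error of a monotone tree; the later analyses in~\cite{HKN18,LN22} still use stretched edges. Allowing centers a smaller error than other nodes is a familiar device for emulators and hopsets~\cite{HKN18,PW20}. The emulator goes back to Dor, Halperin, and Zwick~\cite{DHZ00}, and we bound its size in the way that Thorup and Zwick~\cite{TZ05} bound their bunches. Counting records in a random order is used for distance problems by Cohen~\cite{Coh97}, and for decremental clustering by Baswana, Khurana, and Sarkar~\cite{BKS12}.

\section{Background}\label{sec:background}

\subsection{Basic Definitions}

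Let $V$ be the node set, with $n\ge2$. \emph{Time $t$} is the state after $t$ deletions. The symbols $G$ and $d$ refer to the current time, so $d(x,y)\in\{0,1,\dots,\infty\}$ never decreases. Throughout, we fix
\[
k=\lceil 8/\epsilon\rceil .
\]

\subsection{The Monotone Even--Shiloach Tree}\label{sec:tree}

Let $H$ be an undirected graph on $V$ with positive integer weights $w$. At each time, $H$ may receive a batch of arbitrary edge insertions, deletions, and weight changes.

\begin{definition}[Tree]
A \emph{tree} on $H$ with root $s$ and depth $R\ge1$ stores an integer \emph{level} $\ell(v)$ for every node $v$, initially $0$. An edge $(u,v)$ \emph{supports} $v$ if $\ell(u)+w(u,v)\le\ell(v)$. At the start, and after each complete batch, the tree runs the following loop:
\begin{center}
\fbox{\textbf{while} some $v\ne s$ with $\ell(v)<R$ has no supporting edge \textbf{do} $\ell(v)\gets\ell(v)+1$.}
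\end{center}
\end{definition}

Levels never decrease, and $\ell(s)=0$ at all times.

\begin{lemma}[Running time]\label{lem:time}
Suppose that $M$ pairs of nodes are ever edges of $H$, and that the batches contain $U$ changes in total. Then a tree can be maintained deterministically in total time $O(U+(M+n)R)$.
\end{lemma}

\begin{proof}
Keep the number of supporting edges of each node, and a doubly linked list of the nodes that satisfy the loop condition. An empty batch needs no work, and a change to one edge affects two counters. Raising $\ell(v)$ affects only the counters of $v$ and its neighbors, so it costs $O(1+\deg_H(v))$. Each node is raised at most $R$ times, and the largest degrees that the nodes ever attain sum to at most $2M$.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
If $w(u,v)\ge d(u,v)$ for every edge of $H$, then $\ell(v)\ge\min(d(s,v),R)$ for all $v$ when the loop ends.
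\end{lemma}

\begin{proof}
We show by induction on $\ell(v)$ that $\ell(v)<R$ implies $\ell(v)\ge d(s,v)$. This is clear for $v=s$. Any other such node has a supporting edge $(u,v)$. Then $\ell(u)<\ell(v)$, and hence $\ell(v)\ge d(s,u)+d(u,v)\ge d(s,v)$.
\end{proof}

The next lemma is all that we need in order to handle insertions.

\begin{definition}[Potential]
A \emph{potential} is a function $f\colon V\to[0,\infty]$ that never decreases over time and has the following property at each time: every $v\ne s$ with $f(v)<\infty$ has an edge $(u,v)$ in $H$ with
\begin{equation}\label{eq:potential}
f(u)+w(u,v)\le f(v).
\end{equation}
\end{definition}

\begin{lemma}[Upper bound]\label{lem:upper}
If $f$ is a potential, then $\ell\le f$ at all times.
\end{lemma}

\begin{proof}
The inequality holds initially, and it survives any increase of $f$. Suppose that the loop is about to raise a node $v$ with $f(v)<\infty$. The edge in~\eqref{eq:potential} does not support $v$. Since levels and weights are integers,
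\[
\ell(v)+1\le\ell(u)+w(u,v)\le f(u)+w(u,v)\le f(v).\qedhere
\]
\end{proof}

For $H=G$ with unit weights, $f=d(s,\cdot)$ is a potential. This gives the classic result of~\cite{ES81}.

\begin{corollary}[Exact tree]\label{cor:exact}
A tree on $G$ maintains $\ell(v)=\min(d(s,v),R)$ in total time $O((m+n)R)$.
\end{corollary}

\subsection{The Framework of Roditty and Zwick}\label{sec:framework}

The idea of~\cite{RZ12} is to estimate $d(x,y)$ through a center close to $x$. We state it in a form that serves both theorems. Let $\beta\in\{0,2\}$. Call a tree \emph{$\beta$-accurate} if, after every update and for all $v$,
\begin{equation}\label{eq:accurate}
\min(d(s,v),R)\le\ell(v)\le(1+2/k)\,d(s,v)+\beta .
\end{equation}
In such a tree, a level below $R$ is at least the true distance. Also $\ell(v)\le4d(s,v)$, because $\ell(s)=0$ and all other distances are at least $1$.

\begin{definition}[Scales and centers]
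A \emph{scale} is a power of two $r$ with $1\le r\le n$. Each scale has a list $C_r$ of nodes, called \emph{centers}. Each $c\in C_r$ is the root of its own $\beta$-accurate tree of depth $R_r=4(k+1)r$, whose levels we denote by $\ell^r_c$. Let $c_r(x)$ be the first $c$ in $C_r$ with $\ell_c^r(x)<r$, if there is one.

Suppose that $c=c_r(x)$ exists. Scale $r$ \emph{fails} for the pair $(x,y)$ if $\ell_c^r(y)=R_r$. Otherwise it \emph{succeeds}, and its estimate is $\delta_r(x,y)=\ell_c^r(x)+\ell_c^r(y)$.
\end{definition}

We store $c_r(x)$ as a pointer into $C_r$. It has to move only when the level of $x$ in the tree of that center reaches $r$, which we can detect in constant time when the level is raised. Since levels never decrease, the pointer moves only forward. All pointers of scale $r$ therefore cost $O(n|C_r|)$ time in addition to the trees.

\begin{lemma}[Quality of a scale]\label{lem:scale}
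Let $x$ and $y$ be nodes, and let $r$ be a scale.
\begin{enumerate}[label=(\alph*)]
\item If $r$ fails, then $d(x,y)\ge kr$.
\item If $r$ succeeds, then $\delta_r(x,y)\ge d(x,y)$.
\item If $r$ succeeds, and either $r=1$ or $r/2$ fails, then $\delta_r(x,y)\le(1+\epsilon)d(x,y)+\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d=d(x,y)$ and $c=c_r(x)$. We have $d(c,x)\le\ell^r_c(x)\le r-1$, and so $d(c,y)\le d+r-1$.

(a) Here $4(k+1)r=\ell_c^r(y)\le4d(c,y)\le4(d+r)$.

(b) Both levels are below $R_r$, so $\delta_r(x,y)\ge d(c,x)+d(c,y)\ge d$.

(c) We have $r-1\le2d/k$. This is trivial for $r=1$, and otherwise follows from (a) applied to $r/2$. Hence
\[
\delta_r(x,y)\le(r-1)+(1+2/k)(d+r-1)+\beta\le(1+2/k)d+3(r-1)+\beta\le(1+8/k)d+\beta.\qedhere
\]
\end{proof}

\section{The $(1+\epsilon,2)$- and $(2+\epsilon,0)$-Approximations in $\tilde O(n^{5/2})$ Total Time}\label{sec:randomized}

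We first build an emulator, and show that trees on it are $2$-accurate. We then choose the centers and make the queries fast.

\subsection{An Emulator with $O(n^{3/2})$ Edges}

Let $D$ contain each node independently with probability $p=1/\sqrt n$. Call a node \emph{bare} if neither it nor any of its current neighbors is in $D$. A bare node stays bare. At each time, the emulator $H$ consists of
\begin{itemize}
\item an edge $(c,u)$ of weight $d(c,u)$, for all $c\in D$ and $u\in V$ with $1\le d(c,u)\le3k$, and
\item every edge of $G$ that is incident to a bare node, with weight $1$.
\end{itemize}

\begin{lemma}[Cost of the emulator]\label{lem:emulator}
The number $M$ of pairs that are ever edges of $H$ satisfies $\E[M]\le2n^{3/2}$. Each pair changes $O(k)$ times, and $H$ can be maintained in expected total time $O(n^{5/2}k)$.
\end{lemma}

\begin{proof}
At most $n|D|$ pairs are of the first kind, and $\E[|D|]=\sqrt n$. For the second kind, fix a node $v$. Order its initial edges by deletion time, latest first, with undeleted edges at the front. This order does not depend on $D$. While the $j$-th edge is present, so are those before it. Thus $v$ can be bare while it has this edge only if its first $j$ neighbors lie outside $D$. The expected number of edges that $v$ ever contributes is therefore at most $\sum_{j\ge1}(1-p)^j\le\sqrt n$.

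An edge of the first kind only gains weight, until it leaves $H$ for good. An edge of the second kind enters once and leaves at most once. We read the first kind off exact trees of depth $3k+1$ rooted at the nodes of $D$. By Corollary~\ref{cor:exact}, these take time $O(|D|n^2k)$. We detect bare nodes by keeping count of each node's neighbors in $D$, in total time $O(m+n)$.
\end{proof}

\subsection{Distances from a Single Source}

\begin{lemma}[Trees on the emulator]\label{lem:sssp}
For every choice of $D$, every tree on $H$ is $2$-accurate. A tree of depth $R\ge k$ takes expected total time $O(n^{3/2}R)$, not counting the maintenance of $H$.
\end{lemma}

\begin{proof}
The time bound follows from Lemmas~\ref{lem:time} and~\ref{lem:emulator}, since $U=O(kM)$. The lower bound in~\eqref{eq:accurate} is Lemma~\ref{lem:lower}. For the upper bound, let $s$ be the root and define
\[
f(v)=(1+1/k)\,d(s,v)+
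\begin{cases}
0&\text{if }v\in D\cup\{s\},\\
2+1/k&\text{otherwise.}
\end{cases}
\]
The extra $2+1/k$ pays for a step to a neighbor in $D$, and one long edge from that neighbor earns it back. We have $f(v)\le(1+2/k)d(s,v)+2$ for all $v$. By Lemma~\ref{lem:upper}, it thus suffices to show that $f$ is a potential.

The function $f$ never decreases, because $D$ is fixed and distances never decrease. To check~\eqref{eq:potential}, let $v\ne s$ with $d=d(s,v)<\infty$, and fix a shortest path from $v$ to $s$ in $G$.

\emph{Case 1: $v$ is bare.} Let $u$ be the next node on the path. The edge $(u,v)$ is in $H$, and
\[
f(u)+1\le(1+1/k)(d-1)+(2+1/k)+1\le f(v).
\]

\emph{Case 2: $v\notin D$ has a neighbor $u\in D$.} The edge $(u,v)$ is in $H$, and
\[
f(u)+1\le(1+1/k)(d+1)+1=f(v).
\]

\emph{Case 3: $v\in D$.} If $d\le3k$, then $H$ has the edge $(s,v)$ of weight $d$, and $f(s)+d=d\le f(v)$. Otherwise, let $u$ be the node on the path at distance $3k$ from $v$. Then $H$ has the edge $(u,v)$ of weight $3k$, and
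\[
f(u)+3k\le(1+1/k)(d-3k)+(2+1/k)+3k=f(v)-1+1/k\le f(v).\qedhere
\]
\end{proof}

\subsection{From a Single Source to All Pairs}

Fix a constant $a\ge5$. Let $v_1,\dots,v_n$ be a uniformly random order of $V$, independent of $D$. For each scale $r$, let $C_r$ consist of the first $\min(n,\lceil4an\ln n/r\rceil)$ nodes in this order. In particular, $C_1$ contains every node. We run the framework of Section~\ref{sec:framework} with $\beta=2$, using trees on $H$ that are all started at time $0$.

\begin{lemma}[Centers exist]\label{lem:exist}
With probability at least $1-n^{4-a}$, the following holds at all times and for all $x$ and $r$: if the connected component of $x$ has at least $r$ nodes, then $c_r(x)$ exists.
\end{lemma}

\begin{proof}
Fix the time, $x$, and $r$. The set $B=\{c: d(c,x)<r/4\}$ depends only on the input. It either is the whole component of $x$ or has a node at each distance $0,\dots,\lceil r/4\rceil-1$ from $x$. In both cases $|B|\ge r/4$. Every center $c\in B$ satisfies $\ell^r_c(x)\le4d(c,x)<r$. If $C_r$ does not contain every node, it misses $B$ with probability at most $(1-r/(4n))^{|C_r|}\le n^{-a}$. A union bound over at most $n^2$ times, $n$ nodes, and $n$ scales finishes the proof.
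\end{proof}

\begin{lemma}[Centers rarely change]\label{lem:records}
For all $x$ and $r$, the expected number of nodes that ever serve as $c_r(x)$ is at most $1+\ln n$.
\end{lemma}

\begin{proof}
Fix $D$. For every node $c$, consider the tree on $H$ with root $c$ and depth $R_r$, whether or not the algorithm builds it. Let $t(c)$ be the first time at which $x$ has level at least $r$ in this tree, or $\infty$ if there is no such time. These values do not depend on the random order. The node $v_j$ can serve as $c_r(x)$ only if $t(v_j)>t(v_i)$ for all $i<j$. By symmetry, this has probability at most $1/j$. Now sum over $j$.
\end{proof}

\begin{lemma}[Table of scales]\label{lem:table}
In additional expected total time $O(n^2\log^3n)$, we can maintain a table that stores, for every pair $(x,y)$, the smallest scale that succeeds, if any does.
\end{lemma}

\begin{proof}
One entry can be computed in time $O(\log n)$ by trying all scales, and at time $0$ we compute them all. After a deletion we first update the trees and pointers. We then recompute the entry of $(x,y)$ if, for some scale $r$,
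\begin{itemize}
\item $c_r(x)$ has changed or ceased to exist, or
\item the level of $y$ in the tree of $c_r(x)$ has just reached $R_r$.
\end{itemize}
No other event changes which scales succeed. To find the entries affected by the second event, each center of each scale keeps a doubly linked list of the nodes that point to it.

A node that serves as $c_r(x)$ causes at most $n$ recomputations while it serves, one for each $y$, and $n$ more when it stops. By Lemma~\ref{lem:records}, each of the $O(n\log n)$ pairs $(x,r)$ thus causes $O(n\log n)$ recomputations in expectation.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To answer a query $(x,y)$, look up the smallest scale $r$ that succeeds and return $\delta_r(x,y)$. If no scale succeeds, return $\infty$. This takes constant time.

\emph{Correctness.} By Lemma~\ref{lem:scale}(b), the answer is never below $d(x,y)$. Now suppose that $d(x,y)<\infty$ and that the event of Lemma~\ref{lem:exist} holds. Then $c_1(x)$ exists. If a scale $r$ fails, Lemma~\ref{lem:scale}(a) gives $2r\le d(x,y)<n$. So $2r$ is a scale, the component of $x$ has at least $2r$ nodes, and $c_{2r}(x)$ exists. Climbing from $r=1$, we therefore pass through failing scales until we reach one that succeeds. By Lemma~\ref{lem:scale}(c), its estimate is at most $(1+\epsilon)d(x,y)+2$.

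\emph{Running time.} Since $|C_r|R_r=O(kn\log n)$, Lemma~\ref{lem:sssp} shows that the trees of one scale take expected time $O(n^{5/2}k\log n)$. Over all scales, this is $O(n^{5/2}\log^2n/\epsilon)$. That bound also covers the emulator (Lemma~\ref{lem:emulator}), the table (Lemma~\ref{lem:table}), and the $O(n^2\log n)$ time for the pointers.

\emph{The $(2+\epsilon,0)$-approximation.} Keep the adjacency matrix of $G$, and answer exactly when $d(x,y)\le1$. In all other cases the additive error $2$ is at most $d(x,y)$.
\end{proof}

\section{The Deterministic $(1+\epsilon)$-Approximation in $O(mn\log n/\epsilon)$ Total Time}\label{sec:det}

We now choose the centers greedily. This works as long as the graph stays connected, and Probst Gutenberg and Wulff-Nilsen~\cite{PW20} observed that one can keep it connected by ignoring the deletions that would disconnect it. We use one outside result.

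\begin{fact}[Even and Shiloach~\cite{ES81}]\label{fact:conn}
There is a deterministic data structure for an undirected graph under edge deletions that has total update time $O(mn)$ and tells in constant time whether two given nodes are connected.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Set aside the nodes that are isolated initially, so that $n\le2m$. Run the structure of Fact~\ref{fact:conn} on $G$.

\emph{Keeping the graph connected.} Form $G^*$ from the initial graph by adding extra edges that join its components into a tree. When an edge is deleted from $G$, delete it from $G^*$ too, unless its endpoints have become disconnected in $G$. In that case keep it as an extra edge. Then $G^*$ has $O(m)$ edges, undergoes only deletions, and stays connected. The number of extra edges is always one less than the number of components of $G$, so every extra edge is a bridge of $G^*$. A simple path in $G^*$ between two nodes that are connected in $G$ therefore uses no extra edge, and such nodes have the same distance in both graphs. For all other pairs we answer $\infty$. From now on, $d$ denotes the distance in $G^*$.

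\emph{Centers.} Run the framework of Section~\ref{sec:framework} on $G^*$ with $\beta=0$, using exact trees and initially empty lists. Advance the pointers one at a time. Whenever the pointer of a node $x$ runs off the end of $C_r$, append $x$ to $C_r$ and start its tree on the current graph. Thus $c_r(x)$ always exists.

A new center of scale $r$ is at distance at least $r$ from all earlier ones, and it remains so. The sets $\{v:d(c,v)<r/2\}$ for $c\in C_r$ are therefore disjoint. Each of them has at least $r/2$ nodes, because $G^*$ is connected and $r\le n$. Hence $|C_r|\le2n/r$. By Corollary~\ref{cor:exact}, each scale takes time $O(|C_r|(mR_r+n))=O(mn/\epsilon)$, pointers included.

\emph{Queries.} Every scale either succeeds or fails. The largest scale $r$ succeeds by Lemma~\ref{lem:scale}(a), since $kr>n>d(x,y)$. If scale $1$ succeeds, we use it. Otherwise, binary search finds in time $O(\log\log n)$ a scale $r$ that succeeds while $r/2$ fails. By Lemma~\ref{lem:scale}(b) and~(c), the estimate of the chosen scale is a $(1+\epsilon,0)$-approximation.
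\end{proof}

\section{Conclusion}

The error of a monotone Even--Shiloach tree can be certified by a potential, with no reference to the history of the emulator. Together with a random order on the centers, this gives a short and self-contained proof of the $\tilde O(n^{5/2}/\epsilon)$ bound.

Lemma~\ref{lem:upper} makes no assumption on how the emulator changes. It would be interesting to see whether potentials with more than two tiers also shorten the hierarchical constructions of~\cite{HKN14,HKN18,LN22}. We also do not know whether the table of Lemma~\ref{lem:table} can be maintained deterministically within the time bound of Theorem~\ref{thm:det}, which would make the query time of that theorem constant.

\end{document}
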